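\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\begin{center}\LARGE{Homotopy exponents of finite $G$-complexes and the rational homotopy of fixed points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
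\vspace{.3cm}

\begin{quote}
\textsc{Abstract}. We study the homotopy exponent problem for finite complexes with an action of a finite group $G$. For every finite $G$-complex with simply connected fixed sets, we show that an equivariant exponent at a prime $p$ forces rational homotopy groups to commute with the fixed points of all the $p$-subquotients of $G$. For finite Hopf $G$-complexes this condition is both necessary and sufficient, which decides exactly when Long's exponent theorem holds equivariantly. When $G$ has order $p$, the fixed sets have exponents and the condition fails, we determine the growth of the torsion in the representation-graded homotopy groups up to a bounded factor. As an application, we find flat bundles with a fixed structure group over $n$-dimensional lens spaces whose gauge groups have exponent $p^{n/(2p-2)+O(1)}$ in high degrees.
\end{quote}

\section*{Introduction}

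The theory of homotopy exponents goes back to James \cite{James} and Toda \cite{Toda}, who proved that a single power of a prime $p$ annihilates all the $p$-torsion in the homotopy groups of a given sphere. At odd primes the optimal power was found in \cite{Gray}, \cite{CMN} and \cite{Nei}. Long \cite{Long} proved that every finite $H$-space has an exponent, and Moore conjectured that rational homotopy decides which simply connected finite complexes have one (see \cite{Selick}). For spheres and finite $H$-spaces $X$ the exponent is uniform in the source: one power of $p$ annihilates $[\Sigma^kA,X]_{(p)}$ for every finite complex $A$, once $k$ is large. This paper is concerned with the same problem in the presence of an action of a finite group $G$.

For a pointed space $Y$, let $e(Y)\in\mathbb{N}\cup\{\infty\}$ be the least $N$ such that $p^N\pi_k(Y)_{(p)}=0$ for all large $k$. We say that a pointed $G$-space $X$ has a \emph{uniform exponent} at $p$ if
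\[\sup_A\ e\big(\map_G(A,X)\big)<\infty\]
where $A$ ranges over the finite pointed $G$-complexes. This requires all the numbers $e(X^H)$ to be finite. Conversely, if they are finite then so is each term of the supremum, but the bound obtained by induction on cells grows with $A$. The problem is to decide when this growth really occurs. We show that it is governed by the following condition, in which homotopy groups are taken in positive degrees.
\begin{quote}
$(R_p)$\quad For all subgroups $H\lhd K\leq G$ such that $K/H$ is a $p$-group, the map
\[\pi_\ast(X^K)\otimes\Q\longrightarrow\big(\pi_\ast(X^H)\otimes\Q\big)^{K/H}\]
is an isomorphism.
\end{quote}
The following is proved in Section \ref{secAB}.

\begin{thmA}
Let $X$ be a finite pointed $G$-complex such that the base point component of each fixed set $X^H$ is simply connected. If $X$ has a uniform exponent at $p$, then it satisfies $(R_p)$.
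\end{thmA}

Condition $(R_p)$ is restrictive. It fails for instance for every non-trivial linear action of a group of order $p$ on a complex projective space (Example \ref{exmanifold}), although all the fixed sets have exponents. For groups of order $p$ we can measure the failure precisely. The homotopy groups of $\map_G(S^V,X)$ below are the representation-graded homotopy groups $\pi^G_{k+V}(X)$.

\begin{thmB}
Let $G$ have order $p$, and let $X$ be either as in Theorem $A$ or a finite Hopf $G$-complex (Definition \ref{defadm}). Suppose that $e(X)$ and $e(X^G)$ are finite and that $(R_p)$ fails. Then, as $V$ ranges over the real representations with $V^G=0$,
\[e\big(\map_G(S^V,X)\big)=\frac{\dim V}{2p-2}+O(1)\]
The same formula holds with $S(V)_+$ in place of $S^V$.
\end{thmB}

Thus the rate of growth does not depend on $X$. For Hopf $G$-complexes, which include compact Lie groups with an action by automorphisms, there is no further obstruction. The next result, proved in Section \ref{secC}, solves the exponent problem for this class of spaces, for all finite groups and all primes.

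\begin{thmC}
A finite Hopf $G$-complex has a uniform exponent at $p$ if and only if it satisfies $(R_p)$.
\end{thmC}

For the trivial group this is Long's theorem. As an example, $SU(n)$ with complex conjugation has a uniform exponent at $2$ exactly when $n$ is odd. Theorem $B$ also has a consequence that does not mention equivariant homotopy theory. If $p$ is odd and $\Gamma$ is a non-abelian compact connected Lie group, the gauge groups of $\Gamma$-bundles over closed manifolds have no common exponent, whereas those of trivial bundles do (Corollary \ref{gauge}).

We are not aware of published results on exponents in unstable equivariant homotopy theory. The closest work is Mathew's \cite{Mathew}, which gives exponent bounds for the equivariant stable stems that grow with the stem. Upper bounds for the exponents of gauge groups over certain five-manifolds are proved in \cite{Huang}. The use of $v_1$-periodic homotopy to bound exponents from below is classical (see \cite{Gray} and \cite{DT}), and $K$-theory was used in \cite{NS} to rule out exponents for certain loop spaces. The factorization of a power map through a product of spheres, on which the positive half of Theorem $C$ is modelled, comes from Long's theorem and its treatments in \cite{Stanley} and \cite{CPSS}.

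Our lower bound is a calculus argument. A class in the fixed set which dies in $X$ extends over a representation sphere, after multiplication by $p$. This sphere has a self-map of degree zero whose degree on the fixed set is not zero. The self-map separates the first layer of the $v_1$-periodic Goodwillie tower from all the others, and so a stable class of infinite order lifts through the tower. We need convergence only for spheres, where it is due to Arone and Mahowald \cite{AM}. This matters because the periodic tower of a general finite complex can diverge \cite{BH}. To pass to general complexes we apply the construction to $\Omega X$ and to the fiber of the map from $X$ to the indexed product $\prod_GX$, and we detect the resulting classes in finite stages of Eilenberg--Moore towers.

We prove a converse to Theorem $A$ only for Hopf $G$-complexes. Whether $(R_p)$ and uniform exponents for the fixed sets suffice in general is left open.

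\tableofcontents

\section{Preliminaries on exponents}

\subsection{Conventions about $G$-complexes}

The prime $p$ is fixed throughout. Spaces and maps are pointed, and $Y_0$ is the base point component of $Y$. A finite $G$-complex is a pointed $G$-space of the $G$-homotopy type of a finite $G$-CW-complex, and ``free'' means free away from the base point. We write $\Sigma^\infty$ for the genuine suspension $G$-spectrum, and $Z^{gG}$ for the geometric fixed points of a genuine $G$-spectrum $Z$. The Burnside ring $A(G)$ is identified with the ring of stable self-maps of any representation sphere. The mark of an element at a subgroup $H$ is its degree on $H$-fixed points.

By the long exact homotopy sequence, the value of $e$ on any term of a fiber sequence is at most the sum of its values on the other two. We will use this without further comment.

The indexed product of a space $Y$ is the space $\prod_GY$ of functions $\varphi\colon G\to Y$, with the action $(g\varphi)(h)=\varphi(hg)$. It satisfies
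\[\map_G\big(A,\textstyle\prod_GY\big)\cong\map(A,Y)\]
A $G$-space $X$ has a $G$-map $\Delta\colon X\to\prod_GX$ given by $\Delta(x)(h)=hx$. On $G$-fixed points $\Delta$ is the inclusion $X^G\to X$.

\begin{defn}\label{defadm}
A finite Hopf $G$-complex is a finite $G$-complex $X$ with a $G$-map $\mu\colon X\times X\to X$ such that
\begin{enumerate}[label=\arabic*)]
\item the base point is a two-sided unit up to pointed $G$-homotopy,
\item for every $H\leq G$ and $z\in X^H$, the translation $\mu(z,-)$ is an unpointed homotopy equivalence of $X^H$.
\end{enumerate}
We call a finite $G$-complex $X$ admissible if it is a Hopf $G$-complex, or if $X^H_0$ is simply connected for every $H\leq G$.
\end{defn}

The second condition is automatic if the fixed sets are connected, or if $X$ is a group on which $G$ acts by automorphisms.

\begin{rem}\label{subquot}
Let $H\lhd K\leq G$. If $X$ is admissible, then $X_0^H$ is an admissible $K/H$-complex of the same kind. In the Hopf case, the components of a fixed set which lie in $X^H_0$ form a finite set closed under multiplication, so the relevant translations permute them. For a $K/H$-complex $A$ and $k\geq1$ we have
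\[[\Sigma^kA,X^H_0]^{K/H}\cong[\Sigma^k(G_+\wedge_KA),X]^G\]
Hence a uniform exponent for $X$ gives one for $X_0^H$. Finally, by induction along a central series of $K/H$, it is enough to check $(R_p)$ when $K/H$ has order $p$.
\end{rem}

\begin{rem}\label{stablerange}
Let $A$ be a finite free $G$-complex and $B$ a $G$-complex. For $k\geq\dim A+2$, stabilization is a bijection from $[\Sigma^kA,\Sigma^kB]^G$ to the group of genuine stable $G$-maps $A\to B$. Indeed, since $A$ is free, only the underlying connectivity of the maps $\Sigma^kB\to\Omega^U\Sigma^U\Sigma^kB$ matters, and it is at least $2k-1$. In particular stable $G$-maps between finite free complexes act on the groups $[\Sigma^k(-),X]^G$ for large $k$.
\end{rem}

\begin{rem}\label{spheres}
Some iterated loop space of a $p$-local odd sphere has a null-homotopic $p^N$-th power map for some $N$. See \cite{CMN} and \cite{Nei} for odd $p$, and \cite{James} and \cite{Cohen} for $p=2$. Therefore a finite product of odd spheres has a uniform exponent for the trivial group.
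\end{rem}

\subsection{The Bousfield--Kuhn functor}\label{secBK}

Let $L$ be $K(1)$-localization at $p$, which agrees with $T(1)$-localization \cite{Bou79}. Let $\Phi$ be the Bousfield--Kuhn functor of height one, from pointed spaces to $K(1)$-local spectra. Let $P_jY$ be the Goodwillie tower of the identity evaluated at $Y$. Its first stage is $\Omega^\infty\Sigma^\infty Y$, and the fiber of $P_jY\to P_{j-1}Y$ is naturally $\Omega^\infty(\partial_j\wedge Y^{\wedge j})_{h\Sigma_j}$, for a spectrum $\partial_j$ with $\Sigma_j$-action \cite{Goo}. We use the following results.

\begin{enumerate}[label=(F\arabic*)]
\item The functor $\Phi$ preserves finite homotopy limits, and there is a natural equivalence $\Phi\Omega^\infty\simeq L$. If $v\colon\Sigma^dM\to M$ is a $v_1$-self-map of a finite complex of type one, then
\[[\Sigma^iM,\Phi Y]\cong\operatorname{colim}_n\,[\Sigma^{i+nd}M,Y]\]
naturally in $Y$ and in $(M,v)$. See \cite{Bou01} and \cite[1.1]{Kuhn}.
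\item For every sphere $S^n$ with $n\geq1$ there is an integer $J$ such that $\Phi S^n\to\Phi P_JS^n$ is an equivalence. See \cite[\S4]{AM}, and the introduction of \cite{BH}.
\item For a spectrum $E$ with an action of a finite group $\Pi$, the norm gives a natural equivalence $L(E_{h\Pi})\simeq(LE)^{h\Pi}$. See \cite{HS} and \cite{KuhnTate}.
\end{enumerate}

The next lemma transports exponent bounds along $\Phi$ without changing the exponent.

\begin{lemma}\label{transport}
If $e(Y)\leq N$, every element of $p^N\pi_\ast(\Phi Y)$ is divisible by all powers of $p$.
\end{lemma}

\begin{proof}
Write $M_r=S^l\cup_{p^r}e^{l+1}$, and let $\theta\colon M_r\to M_{r+N}$ have degree $p^N$ on the bottom cell and degree one on the top cell. Let $k$ be large and $\gamma\in[\Sigma^kM_{r+N},Y]$. The restriction of $\gamma$ to the bottom cell is $p$-power torsion, so it is annihilated by $p^N$. Hence $\theta^\ast\gamma$ vanishes on the bottom cell, and it comes from $\pi_{k+l+1}(Y)/p^r$. This shows that $p^N\theta^\ast\gamma=0$.

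For $l$ large the periodicity theorem provides $v_1$-self-maps of the two Moore spaces that commute with $\theta$ (see \cite[\S2]{Kuhn}). By (F1), the map $p^N\theta^\ast$ is then zero on $[\Sigma^\ast M_{r+N},\Phi Y]$. If $z\in\pi_\ast\Phi Y$, the composite of $z$ with the pinch map of $M_r$ lies in the image of $\theta^\ast$. So $p^Nz$ composes trivially with this pinch map, which means that it is divisible by $p^r$.
\end{proof}

\section{Periodic classes arising from fixed points}

From now on $C$ is the group of order $p$. The letter $V$ always denotes a real representation of $C$ with $V^C=0$, so that the unit sphere $S(V)$ is free. For a $C$-space $Y$ we abbreviate
\[Y_V=\map_C\big(S(V)_+,Y\big)\]
The aim of this section is a criterion for $e(Y_V)$ to grow linearly in $\dim V$ (Proposition \ref{lower}). We apply $\Phi$ to the underlying space of $Y$, obtaining a spectrum with $C$-action. There is a natural equivariant map $\Phi Y\to\Phi P_1Y\simeq L\Sigma^\infty Y$.

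\subsection{Lifting through the Goodwillie tower}

Let $\lambda$ be the plane on which a generator of $C$ acts by rotation through $2\pi/p$, and let $U=\R^m\oplus\lambda$ with $m\geq1$. Collapsing onto a neighborhood of a free orbit and folding gives a $C$-map
\[S^U\longrightarrow C_+\wedge S^{m+2}\longrightarrow S^U\]
of underlying degree $p$ and fixed degree zero. Subtract it from $p\cdot\id$, using a trivial suspension coordinate. The result is a $C$-map $f\colon S^U\to S^U$ with
\[\deg f=0\qquad\mbox{and}\qquad\deg f^C=p\]

\begin{prop}\label{lift}
There is a polynomial $q\in\Z[t]$ with $q(p)\neq0$, such that the image of the endomorphism $q(f_\ast)$ of $\pi_\ast\big((L\Sigma^\infty S^U)^{hC}\big)$ is contained in the image of
\[\pi_\ast\big((\Phi S^U)^{hC}\big)\longrightarrow\pi_\ast\big((L\Sigma^\infty S^U)^{hC}\big)\]
\end{prop}

The proof uses the following standard fact about the $K(1)$-local sphere $L\mathbb{S}$.

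\begin{lemma}\label{nilpotent}
Let $\Pi$ be a finite group, and let $b\in A(\Pi)$ have mark zero at every cyclic $p$-subgroup. Then the image of $b$ in $(L\mathbb{S})^0(B\Pi)$ is nilpotent.
\end{lemma}

\begin{proof}
The character of the virtual permutation representation of $b$ vanishes on the elements of $p$-power order. This representation therefore restricts to zero on a Sylow $p$-subgroup. By the transfer, $b$ maps to zero in the $p$-complete $K$-theory $KU_p^0(B\Pi)$.

The spectra $E$ for which a power of $b$ annihilates $E^\ast(B\Pi)$ form a thick subcategory, and we have shown that it contains $KU_p$. It contains $KO_p$, because $KU_p\simeq KO_p\wedge C\eta$ and $\eta$ is nilpotent. It then contains $L\mathbb{S}$, which is the fiber of a self-map of $KO_p$ \cite{Bou79}.
\end{proof}

\begin{proof}[Proof of \ref{lift}]
By (F2) we can replace $\Phi S^U$ by $\Phi P_JS^U$. Put $\Pi_j=C\times\Sigma_j$. By (F1) and (F3), the fiber of $(\Phi P_JS^U)^{hC}\to(L\Sigma^\infty S^U)^{hC}$ has a finite filtration, preserved by $f$, with layers
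\[E_j=\Big(L\big(\partial_j\wedge(S^U)^{\wedge j}\big)\Big)^{h\Pi_j}\qquad\qquad 2\leq j\leq J\]
The map $f^{\wedge j}$ is a self-map of the $\Pi_j$-representation sphere $S^{U\otimes\R^j}$, so it defines an element $b_j\in A(\Pi_j)$. The groups $\pi_\ast E_j$ are modules over $(L\mathbb{S})^0(B\Pi_j)$, and $f$ acts on them as multiplication by $b_j$.

Let $(h,s)\in\Pi_j$ have $p$-power order. Its fixed subspace in $U\otimes\R^j$ is the sum of the spaces $U^{h^\ell}$, with one summand for each cycle of $s$, where $\ell$ is the length of the cycle. The mark of $b_j$ at $\langle(h,s)\rangle$ is the product of the degrees of $f$ on the corresponding spheres. If $s\neq1$, some $\ell$ is divisible by $p$. Then $h^\ell=1$, and the mark is zero because $\deg f=0$. If $s=1$, the mark is $p^j$ for $h\neq1$ and zero for $h=1$.

Lemma \ref{nilpotent} therefore applies to $b_j(b_j-p^j)$. Choose $r$ such that $\big(f_\ast(f_\ast-p^j)\big)^r$ annihilates $\pi_\ast E_j$ for $2\leq j\leq J$, and set
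\[q(t)=\prod_{j=2}^J\big(t(t-p^j)\big)^r\]
Then $q(f_\ast)$ annihilates the homotopy groups of the fiber, and the long exact sequence gives the required lifts. As all the indices $j$ are at least two, $q(p)\neq0$.
\end{proof}

\subsection{Detectable classes}

\begin{defn}\label{defdetect}
Let $Y$ be a $C$-space and $m\geq1$. A class $y\in\pi_m(Y^C)$ is detectable if
\begin{enumerate}[label=\arabic*)]
\item its image in $\pi_m(Y)$ is trivial,
\item there is a map $\beta\colon\Sigma^\infty Y\to Z$ to a finite genuine $C$-spectrum, such that $\beta^{gC}$ sends the Hurewicz image of $y$ to a non-zero element of $H_m(Z^{gC};\Q)$.
\end{enumerate}
\end{defn}

The space $Y$ itself is not assumed to be finite, and in two of our applications it will be a homotopy fiber.

\begin{prop}\label{lower}
If $Y$ has a detectable class, there is a constant $c$ such that for every $V$
\[e(Y_V)\geq\frac{\dim V}{2p-2}-c\]
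\end{prop}

\begin{lemma}\label{extend}
Let $y\in\pi_m(Y^C)$, with $m\geq1$, have trivial image in $\pi_m(Y)$. Then $py$ extends to a $C$-map $S^U\to Y$, where $U=\R^m\oplus\lambda$.
\end{lemma}

\begin{proof}
There is a cofiber sequence $\Sigma^mS(\lambda)_+\xrightarrow{\epsilon}S^m\to S^U$, in which $\epsilon$ is a suspension. We must show that $p\cdot\epsilon^\ast y$ is trivial. The circle $S(\lambda)$ has one free cell in each of the dimensions zero and one. This gives an exact sequence of groups
\[\pi_{m+1}Y\xrightarrow{\ g-1\ }\pi_{m+1}Y\xrightarrow{\ i\ }[\Sigma^mS(\lambda)_+,Y]^C\longrightarrow\pi_mY\]
for a generator $g$ of $C$. By hypothesis $\epsilon^\ast y=i(o)$ for some $o$.

After forgetting the action, $i(o)$ becomes the image of $\sum_{h\in C}ho$ under the injection $\pi_{m+1}Y\to[\Sigma^m(S^1_+),Y]$, and $\epsilon^\ast y$ becomes trivial. So $\sum_hho=0$. It follows that $po=\sum_h(1-h)o$ lies in the image of $g-1$.
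\end{proof}

\begin{proof}[Proof of \ref{lower}]
Let $y$ and $\beta$ be as in Definition \ref{defdetect}. By the splitting of rational $C$-spectra \cite[Appendix A]{GM} and the finiteness of $Z$, the map
\[[Z,S^m]^C\otimes\Q\longrightarrow\Hom\big(H_m(Z^{gC};\Q),\Q\big)\]
is surjective. We may therefore assume that $Z=S^m$, with trivial action. Let $\alpha\colon S^U\to Y$ extend $py$, let $\iota\colon S^m\to S^U$ be the inclusion of the fixed sphere, and let $q$ be as in Proposition \ref{lift}. Consider the stable map
\[u=\beta\circ\alpha\circ q(f)\circ\iota\ \in\ [S^m,S^m]^C=A(C)\]
Its fixed degree is not zero. Its underlying degree is zero, because $\iota$ is non-equivariantly null. Hence $u=a(p-[C])$ for an integer $a\neq0$, which does not depend on $V$.

By Proposition \ref{lift}, the class of $q(f)\circ\iota$ lifts to $\pi_m\big((\Phi S^U)^{hC}\big)$. Pushing a lift forward along $\alpha$ gives a class $z\in\pi_m\big((\Phi Y)^{hC}\big)$. By naturality, the equivariant map
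\[\Phi Y\longrightarrow L\Sigma^\infty Y\xrightarrow{\ \beta\ }\Sigma^mL\mathbb{S}\longrightarrow\Sigma^mKU_p\]
sends $z$ to the image of $u$ in $KU_p^0(BC)$.

The space $Y_V$ is the homotopy limit of $Y$ over the finite complex $S(V)/C\to BC$. By (F1), $\Phi(Y_V)$ is the corresponding homotopy limit of $\Phi Y$. Restriction from $BC$ to $S(V)/C$ thus gives a commutative square
\[\begin{array}{ccc}
\pi_m\big((\Phi Y)^{hC}\big)&\longrightarrow&KU_p^0(BC)\\
\downarrow&&\downarrow\\
\pi_m\Phi(Y_V)&\longrightarrow&KU^0_p\big(S(V)/C\big)
\end{array}\]
Suppose that $N=e(Y_V)$ is finite. By Lemma \ref{transport}, the image of $p^Nu$ in the lower right corner is divisible by all powers of $p$. That group is a finitely generated $\Z_p$-module, so the image is zero. Lemma \ref{Korder} now gives
\[N+v_p(a)+1\geq\frac{\lfloor\dim V/2\rfloor}{p-1}\]
where $v_p$ is the $p$-adic valuation.
\end{proof}

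\section{Exponents of finite $G$-complexes}

\subsection{Existence of detectable classes}

In this subsection $X$ is a connected admissible $C$-complex. We write
\[\rho\colon\pi_\ast(X^C)\otimes\Q\longrightarrow\big(\pi_\ast(X)\otimes\Q\big)^C\]
for the map in condition $(R_p)$, and $F$ for the homotopy fiber of $\Delta\colon X\to\prod_CX$. The fixed set $F^C$ is the homotopy fiber of $X^C\to X$. The role of $F$ is to turn a class in the cokernel of $\rho$ into a fixed class that dies non-equivariantly.

\begin{prop}\label{exist}
If $\rho$ is not an isomorphism, one of the $C$-spaces $X$, $\Omega X$ and $F$ has a detectable class.
\end{prop}

In the simply connected case the finite $C$-spectra are supplied by the following lemma.

\begin{lemma}\label{EM}
Suppose that $X$ and $X^C_0$ are simply connected, and let $Y$ be either $\Omega X$ or $F$. For every $m\geq1$ there is a map $\beta\colon\Sigma^\infty Y\to Z$ to a finite $C$-spectrum, such that $\beta^{gC}$ is injective on $H_m(-;\Q)$.
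\end{lemma}

\begin{proof}
In both cases $Y$ is the homotopy fiber of a map $X'\to X''$ of finite $C$-complexes. So $Y$ is the homotopy limit of the cobar construction $B^\bullet$, with $B^n=X'\times(X'')^n$. There are canonical maps
\[\beta_s\colon\Sigma^\infty Y\longrightarrow Z_s=\holim_{[n]\in\boldsymbol{\Delta}_{\leq s}}\Sigma^\infty B^n\]
The limit can be computed on a punctured cube, and hence $Z_s$ is finite. Geometric fixed points preserve finite limits and commute with $\Sigma^\infty$. Therefore $\beta_s^{gC}$ is the analogous non-equivariant map for $(X')^C\to(X'')^C$.

If the base of a fibration is simply connected, the Eilenberg--Moore theorem \cite{EM} says that the cobar complex computes the rational homology of the fiber. Its $n$-th normalized term has no homology below degree $2n$, so truncating at a large $s$ does not change the homology in degree $m$. This settles the case $Y=F$, where $(X'')^C=X$.

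For $Y=\Omega X$ the base is $X^C$, which may be disconnected. The retraction $X^C\to X^C_0$ that sends the other components to the base point induces a map of cobar constructions, and the identity on loop spaces. After composing with this map, $\beta_s^{gC}$ is an isomorphism on $H_m(-;\Q)$ for large $s$. Hence $\beta_s^{gC}$ is injective in this degree.
\end{proof}

\begin{proof}[Proof of \ref{exist}]
We use repeatedly that a connected $H$-space of finite type is rationally a product of Eilenberg--MacLane spaces. In particular its rational Hurewicz map is injective, and the indecomposables of its rational cohomology are dual to its rational homotopy.

Suppose first that $\rho$ is not injective. There is then a class $x\in\pi_n(X^C)$ of infinite order with trivial image in $\pi_n(X)$. If $X$ is a Hopf $C$-complex, $x$ is detectable, with $\beta$ the identity of $\Sigma^\infty X$. In the simply connected case $n\geq2$, and the adjoint of $x$ in $\pi_{n-1}(\Omega X^C)$ has non-zero rational Hurewicz image. It is detectable by Lemma \ref{EM}.

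Suppose now that $\rho$ is injective but not surjective. Choose a $C$-invariant class $x\in\pi_n(X)$ which is rationally not in the image of $\rho$. We claim that $n\geq2$. Only the Hopf case needs an argument. If $n=1$, there is a $C$-invariant surjection $\pi_1X\to\Z$ that vanishes on $\pi_1(X^C)$. The action lifts to the associated cover $\widetilde X$, fixing the base point and commuting with the deck transformations. The preimage of $X^C_0$ consists of infinitely many components of $\widetilde X^C$. But $\widetilde X$ is finite-dimensional and simple, with finitely generated homotopy groups, so its total mod $p$ homology is finite-dimensional. This contradicts the Smith--Floyd inequality \cite[Chapter III]{Bredon}, and proves the claim.

Let $y=\partial x\in\pi_{n-1}(F^C)$, for the boundary map of the fiber sequence $F^C\to X^C\to X$. It has infinite order. Its image in $\pi_{n-1}(F)$ is the boundary of the constant tuple $(x,\dots,x)\in\pi_n(\prod_CX)$. As $x$ is invariant, this tuple equals $\Delta_\ast x$, and its boundary is trivial. It remains to verify the second condition of Definition \ref{defdetect}.

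In the simply connected case $F_0^C$ is simple, being the fiber of a map of simply connected spaces. Since $\rho$ is injective, the map $\Omega X\to F^C_0$ is surjective on rational homotopy groups. A suitable product of Eilenberg--MacLane factors of the rationalization of $\Omega X$ therefore maps by an equivalence to the rationalization of $F^C_0$. So $y$ has non-zero rational Hurewicz image, and Lemma \ref{EM} applies.

In the Hopf case, let $D$ be the mapping cone of $\Delta$, and let $\beta\colon\Sigma^\infty F\to\Sigma^{-1}\Sigma^\infty D$ be induced by the canonical map $\Sigma F\to D$. Up to sign, $\beta^{gC}$ sends $y$ to the image of $x$ in $H_n(X,X^C;\Q)$. It is enough to find $\xi\in H^n(X;\Q)$ that restricts to zero on $X^C$ and does not vanish on $x$. Start with a class $\xi$ that does not vanish on $x$ but vanishes on the image of $\pi_n(X^C)$. Its restriction to $X_0^C$ is decomposable. As $\rho$ is injective, the map $H^\ast(X;\Q)\to H^\ast(X_0^C;\Q)$ is surjective on indecomposables, and hence surjective. After subtracting a decomposable class, which does not change the value on $x$, we can assume that $\xi$ restricts to zero on $X_0^C$. Any other component of $X^C$ receives an equivalence from $X_0^C$ given by a translation. Translations of the connected space $X$ are homotopic to the identity, so $\xi$ restricts to zero on that component too.
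\end{proof}

\subsection{Proofs of Theorems $A$ and $B$}\label{secAB}

\begin{proof}[Proof of Theorem $B$]
We have $G=C$, and by Remark \ref{subquot} we may assume that $X$ is connected. The fiber sequence
\[\map_C(S^V,X)\longrightarrow X^C\longrightarrow X_V\]
and the finiteness of $e(X^C)$ reduce the theorem to the estimate for $e(X_V)$. We record that for large $k$ the non-equivariant group
\[[\Sigma^kS(V)_+,X]\cong\pi_k(X)\oplus\pi_{k+\dim V-1}(X)\qquad\qquad(V\neq0)\]
is $p$-locally annihilated by $p^{e(X)}$.

For the lower bound, Propositions \ref{exist} and \ref{lower} show that $e(Y_V)\geq\dim V/(2p-2)-c$ for all $V$, where $Y$ is one of $X$, $\Omega X$ and $F$. In the first two cases $e(Y_V)=e(X_V)$. In the third case the fiber sequence
\[F_V\longrightarrow X_V\longrightarrow\map\big(S(V)_+,X\big)\]
gives $e(X_V)\geq e(F_V)-e(X)$.

For the upper bound, Lemma \ref{Sorder} provides an integer $r\leq\dim V/(2p-2)+3$ such that
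\[p^{r+1}=p^r[C]\]
as stable $C$-self-maps of $S(V)_+$. The map $[C]$ factors stably through $C_+\wedge S(V)_+$. By Remark \ref{stablerange}, for large $k$ multiplication by $p^{r+1}$ on $[\Sigma^kS(V)_+,X]^C$ factors through
\[[C_+\wedge\Sigma^kS(V)_+,X]^C\cong[\Sigma^kS(V)_+,X]\]
Hence $e(X_V)\leq r+1+e(X)$.
\end{proof}

\begin{cor}\label{necessary}
An admissible $G$-complex with a uniform exponent at $p$ satisfies $(R_p)$. In particular Theorem $A$ holds.
\end{cor}

\begin{proof}
By Remark \ref{subquot} it is enough to treat $G=C$. A uniform exponent makes $e(X)$ and $e(X^C)$ finite and $e(X_V)$ bounded in $V$. By Theorem $B$, condition $(R_p)$ cannot fail.
\end{proof}

\begin{ex}\label{exmanifold}
Let $C$ act smoothly and non-trivially on a closed simply connected manifold $X$, based at a point of a simply connected component of $X^C$. Suppose that the action on rational homotopy groups is trivial. Condition $(R_p)$ would make $X_0^C\to X$ a rational equivalence, which is impossible since $\dim X_0^C<\dim X$. So $X$ has no uniform exponent. This applies to non-trivial linear actions on complex projective spaces, Grassmannians and flag manifolds. These spaces and their fixed components are homogeneous spaces of compact Lie groups, so they have exponents by Long's theorem, and Theorem $B$ gives the growth of their torsion.
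\end{ex}

\section{Hopf $G$-complexes}

\subsection{Proof of Theorem $C$}\label{secC}

One implication of Theorem $C$ is contained in Corollary \ref{necessary}. For the other one we factor a power map through an indexed product of odd spheres. For the general theory of rational Hopf $G$-spaces see \cite{Tri}. Under our hypothesis the splitting that we need can be written down directly.

\begin{prop}\label{retract}
Let $P$ be a finite group, and let $Y$ be a connected finite Hopf $P$-complex such that
\[\pi_\ast(Y^H)\otimes\Q\longrightarrow\big(\pi_\ast(Y)\otimes\Q\big)^H\]
is an isomorphism for all $H\leq P$. Then there are a finite product of odd spheres $S$, an integer $d\geq1$ and $P$-maps
\[Y\xrightarrow{\ u\ }\textstyle\prod_PS\xrightarrow{\ t\ }Y\]
such that $tu$ induces multiplication by $d$ on $[\Sigma^kA,Y]^P$, for all $P$-complexes $A$ and all $k\geq1$. In particular $Y$ has a uniform exponent.
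\end{prop}

\begin{proof}
Define power maps by $[1]=\id$ and $[n](y)=\mu\big(y,[n-1](y)\big)$. By the Eckmann--Hilton argument, $[n]$ induces multiplication by $n$ on $[\Sigma^kA,Y]^P$. Let $Y_\infty$ be the telescope of the maps $[2!],[3!],\dots$. Each translation permutes the finite set $\pi_0(Y^H)$, so $[n!]$ sends $Y^H$ into its base point component for large $n$. Thus $Y^H_\infty$ is connected, with homotopy groups $\pi_\ast(Y^H)\otimes\Q$.

The underlying space of $Y_\infty$ is the rationalization of $Y$. By Hopf's theorem it is a finite product of spaces $K(\Q,i)$ with $i$ odd. Put $M_i=\pi_i(Y_\infty)$, and let $\underline{M}_i$ be the coefficient system $P/H\mapsto M_i^H$. The Bredon cochains of a $P$-complex $A$ with these coefficients are the equivariant homomorphisms from the cellular chains of $A$ to $M_i$. As $M_i$ is rational,
\[\widetilde H^i_P(A;\underline M_i)\cong\Hom_P\big(\widetilde H_i(A;\Q),M_i\big)\]
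Choose equivariant retractions of the Hurewicz maps $M_i\to\widetilde H_i(Y_\infty;\Q)$. They define a $P$-map $Y_\infty\to\prod_iK(\underline M_i,i)$ which is an isomorphism on underlying homotopy groups. On both sides the homotopy groups of the $H$-fixed set are the $H$-invariants of the underlying ones, so the map is a weak $P$-equivalence. We obtain a natural bijection
\[[A,Y_\infty]^P\cong\prod_i\Hom_P\big(\widetilde H_i(A;\Q),M_i\big)\]

For odd $i$ the space $K(\Q,i)$ is a telescope of $i$-spheres. Since $Y$ is finite, there is a non-equivariant rational equivalence $Y\to S$ to a finite product of odd spheres. Its adjoint $u\colon Y\to\prod_PS$ is injective on rational homology, and hence equivariantly split injective. By the bijection above, the inclusion $Y\to Y_\infty$ factors through $u$ up to $P$-homotopy. Both $Y$ and $\prod_PS$ are finite $P$-complexes, so the factorization and the homotopy take place in a finite stage of the telescope. This gives a map $t$ such that $tu$ is $P$-homotopic to a composite of power maps.

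Multiplication by $d$ on $[\Sigma^kA,Y]^P$ now factors through $[\Sigma^kA,S]$, and the last statement follows from Remark \ref{spheres}.
\end{proof}

\begin{lemma}\label{sylow}
Let $P$ be a Sylow $p$-subgroup of a finite group $W$, let $Y$ be a $W$-space and $A$ a finite free $W$-complex. For large $k$ the restriction
\[[\Sigma^kA,Y]^W_{(p)}\longrightarrow[\Sigma^kA,Y]^P_{(p)}\]
is injective.
\end{lemma}

\begin{proof}
The stable self-map $[W/P]$ of $A$ factors through the projection $W/P_+\wedge A\to A$. By Remark \ref{stablerange} it induces an endomorphism of $[\Sigma^kA,Y]^W_{(p)}$ that factors through the restriction. It is natural in $A$, and for $A=W_+\wedge S^i$ it is multiplication by the index of $P$, which is a unit. By induction on the skeleta of $A$ and the five lemma, it is an automorphism for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem $C$]
Suppose that $X$ satisfies $(R_p)$. A finite $G$-complex $A$ has a filtration by orbit types, with one step for each conjugacy class of subgroups $H$. The corresponding subquotient is $G_+\wedge_{N(H)}A_H$, where $A_H$ is a finite free complex for $W=N(H)/H$. The number of steps does not depend on $A$. By Remark \ref{subquot} it is therefore enough to bound $e\big(\map_W(A_H,X^H_0)\big)$ independently of $A_H$.

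By Lemma \ref{sylow} we can replace $W$ by a Sylow $p$-subgroup $P$. The subgroups of $P$ have the form $K/H$, with $K/H$ a $p$-group. So $(R_p)$ says that the Hopf $P$-complex $X_0^H$ satisfies the hypothesis of Proposition \ref{retract}, which gives the bound.
\end{proof}

\subsection{Lie groups and gauge groups}

A compact Lie group with an action of $G$ by automorphisms is a closed smooth $G$-manifold, and hence a finite Hopf $G$-complex.

\begin{ex}
Let $p=2$, and let $C$ act on $SU(n)$ by complex conjugation, with $n\geq2$. The action on $\pi_{2i-1}(SU(n))\otimes\Q$ is multiplication by $(-1)^i$, for $2\leq i\leq n$, and the fixed group is $SO(n)$. The even Chern classes restrict to the Pontryagin classes up to sign. If $n$ is odd these are polynomial generators of $H^\ast(BSO(n);\Q)$, so $(R_2)$ holds and $SU(n)$ has a uniform exponent at $2$. If $n$ is even, the invariant class in degree $2n-1$ does not come from $SO(n)$. In that case Theorem $B$ shows that the $2$-primary exponent of $\pi^C_{k+V}(SU(n))$, as $k$ ranges over the large integers, is $2^{\dim V/2+O(1)}$.
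\end{ex}

\begin{cor}\label{gauge}
Let $\Gamma$ be a compact connected Lie group and $C\leq\Gamma$ a non-central subgroup of order $p$. Let $\mathcal{G}_V$ be the gauge group of the flat bundle $S(V)\times_C\Gamma\to S(V)/C$. Then
\[e(\mathcal{G}_V)=\frac{\dim V}{2p-2}+O(1)\]
In contrast, $e$ is bounded on the gauge groups of the trivial $\Gamma$-bundles over finite complexes.
\end{cor}

If $p$ is odd and $\Gamma$ is not abelian, such a subgroup $C$ exists, because $\Gamma$ contains $SU(2)$ or $SO(3)$.

\begin{proof}
Let $C$ act on $\Gamma$ by conjugation, so that $\mathcal{G}_V=\Gamma_V$. As $\Gamma$ is connected, the action on its homotopy groups is trivial. Condition $(R_p)$ would then make $\Gamma^C_0\to\Gamma$ a rational equivalence of closed orientable manifolds. This is impossible, since the centralizer $\Gamma^C$ has smaller dimension than $\Gamma$. Theorem $C$ for the trivial group shows that $e(\Gamma)$ and $e(\Gamma^C)$ are finite, and it also proves the last statement. The formula now follows from Theorem $B$.
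\end{proof}

\section{Appendix}

\subsection{The order of $p-[C]$ on lens spaces}

We prove the two estimates that were used in Proposition \ref{lower} and in Theorem $B$. Both are of a classical kind: compare \cite{Landweber} for the first one and \cite{Mathew} for the second one.

\begin{lemma}\label{Korder}
If the image of $p^r(p-[C])$ in $KU_p^0\big(S(V)/C\big)$ is zero, then $(r+1)(p-1)\geq\lfloor\dim V/2\rfloor$.
\end{lemma}

\begin{proof}
By restricting to a subrepresentation, we may assume that $V$ is a sum of $n=\lfloor\dim V/2\rfloor\geq1$ non-trivial complex characters $\chi_i$. Each element $1-\chi_i$ generates the augmentation ideal $I$ of the representation ring $R(C)$. The Gysin sequence gives $KU^0\big(S(V)/C\big)=R(C)/I^n$ (see \cite[\S2.7]{Atiyah}). The reduced part $I/I^n$ is a finite $p$-group, so it is unchanged by $p$-completion. The hypothesis therefore says that the virtual representation $p^r(p-\mathbb{C}[C])$ lies in $I^n$. Evaluating characters at a generator of $C$, we find that $p^{r+1}$ is divisible by $(1-\zeta_p)^n$ in $\Z[\zeta_p]$. The claim follows because $p$ is a unit times $(1-\zeta_p)^{p-1}$.
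\end{proof}

\begin{lemma}\label{Sorder}
If $(2p-2)r>\dim V+4$, the stable $C$-self-map $p^r(p-[C])$ of $S(V)_+$ is null.
\end{lemma}

\begin{proof}
Give $EC$ its standard cell structure, with one free cell in each dimension. Let $n$ be the even number among $\dim V$ and $\dim V+1$, let $E$ be the $n$-skeleton of $EC$, and let $B=E/C$. There is a $C$-map $S(V)\to E$. By means of the diagonal, the action of $A(C)$ on $\Sigma^\infty S(V)_+$ factors through the equivariant stable cohomotopy ring of $S(V)$. It therefore factors through $\pi^0_C(E_+)\cong\pi^0(B_+)$. The element $p-[C]$ has underlying degree zero, so it maps into the reduced group $\pi_0(DB)$, where $DB$ is the Spanier--Whitehead dual of the pointed complex $B$.

The reduced integral homology of $B$ is a sum of copies of $\Z/p$. So $DB$ is a finite $p$-torsion spectrum, whose mod $p$ cohomology is free over the exterior algebra on the Bockstein and is concentrated in degrees at least $-n$. By the vanishing theorems of \cite{Adams} and \cite{Liu}, the $E_2$-term of its Adams spectral sequence vanishes in filtration $s$ and stem $i$ whenever $i+n<(2p-2)s-3$. The image of $p^r(p-[C])$ lies in stem zero and has Adams filtration at least $r$. As $n<(2p-2)r-3$, it is zero.
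\end{proof}

\end{document}
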